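# Equivariant modules over Div(E⊗V), Sym(E⊗V) and exponential GL-algebras in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy computed the GL-spectrum of the divided power algebra Div(V) in characteristic $p$ and found a semi-orthogonal decomposition of its bounded derived category. We extend these theorems to all connected exponential GL-algebras of finite type, and to all quotients of the finitely generated ones. For Div(E⊗V) and Sym(E⊗V), with $E$ of any finite dimension, the spectrum is a union of Frobenius-twisted flag varieties, and we compute the Grothendieck group. We also give a necessary and sufficient condition for the shift theorem, and prove Property (Inj) for Div(V).

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. We regard polynomial representations of $\mathbf{GL}_\infty$ as direct sums of homogeneous strict polynomial functors, with simple objects $L_\lambda$. A GL-algebra is a commutative algebra in this category. Ideals, modules, primes and finiteness conditions are always equivariant. We write $\mathcal V(\mathfrak a)$ for the set of primes containing $\mathfrak a$, and $\Gamma_{\mathfrak a}$ for the $\mathfrak a$-power torsion functor. Generating a triangulated category never involves taking direct summands.

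### 1.1 Previous results

Put $S_E(V)=\operatorname{Sym}(E\otimes V)$ and $D_E(V)=\operatorname{Div}(E\otimes V)$. Write $S$ and $D$ when $\dim E=1$.

In characteristic zero, Sam and Snowden [SS1] showed that the spectrum of $S_E$ is a union of Grassmannians. They proved finiteness of local cohomology and a semi-orthogonal decomposition, and computed the Grothendieck group.

In characteristic $p$, Ganapathy developed this theory for $S$ [G1, G2] and proved an embedding theorem for torsion-free modules over polynomial GL-algebras [G1]. In [G3] he proved the following for $D$.

- The primes are $I_r=\ker(D\to D^{(r)})$ for $0\le r\le\infty$, where $D^{(r)}$ is the Frobenius twist and $D^{(\infty)}=k$.
- The algebra $D$ is coherent, and finitely presented modules satisfy a shift theorem.
- There is a decomposition $\mathrm D^b_{\rm fp}(D)=\langle\dots,\mathcal T_1,\mathcal T_0\rangle$, with $\mathcal T_r$ generated by the modules $D^{(r)}\otimes L_\lambda$.

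The later paper [G4] describes the generic categories of truncated polynomial rings and exterior algebras. Both [G1] and [G3] leave $\dim E\ge2$ open, including the classification of the primes of $S_E$. Property (Inj) for $D$ is left open in [G3, §5.3].

### 1.2 New results

A GL-algebra $A$ has multiplication maps
$$A(U)\otimes_{A(0)}A(V)\to A(U\oplus V).$$
We say $A$ has *width one* if these are surjective, and is *exponential* if they are bijective (see [To] for many examples). Put $H=A(k)=\bigoplus_j H_j$. Call $A$ *admissible* if $A(0)=k$, each $H_j$ is finite-dimensional, and one of the following holds:

- **(I)** $A$ is finitely generated and has width one;
- **(II)** $A$ is exponential.

All nonzero quotients of $S_E$ are of type (I), and $D_E$ is of type (II).

A *family* over a reduced $k$-scheme $Z$ is a quotient $\mathcal B$ of $\mathcal O_Z\otimes A$, exponential over $\mathcal B(0)=\mathcal O_Z$, such that each $\mathcal H_j=\mathcal B(k)_j$ is locally free of constant rank $h_j$. We call $h$ its *Hilbert function*. The family is *finitely presented* if its ideal is generated in bounded degree.

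A *point* $x=(K,C)$ of $A$ is a family $C$ over a field $K$, taken up to field extension. Put $\mathfrak p_x=\ker(A\to C)$. A *stratum* is the set of points with a given Hilbert function.

For $Z$ projective and $\mathcal F$ coherent, put
$$\Phi_{\mathcal B}(\mathcal F)=\mathrm R\Gamma(Z,\mathcal F\otimes\mathcal B),$$
computed by a finite Čech complex of $A$-modules. Let $\mathcal T_h$ be the triangulated category generated by the objects $\Phi_{\mathcal B}(\mathcal F)\otimes L_\lambda$, where $\mathcal B$ is finitely presented with Hilbert function $h$.

**Theorem A.** *Let $A$ be admissible.*

1. *The map $x\mapsto\mathfrak p_x$ is a bijection from the points of $A$ to its primes. In case (I), each stratum is the set of points of a projective scheme.*
2. *The algebra $A$ is coherent. The category $\mathrm D^b_{\rm fp}(A)$ is generated by the modules $A/\mathfrak p\otimes L_\lambda$ with $\mathfrak p$ a finitely generated prime.*
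3. *The $\mathcal T_h$ lie in $\mathrm D^b_{\rm fp}(A)$ and generate it, and $\operatorname{Hom}(\mathcal T_{h'},\mathcal T_h)=0$ unless $h_j\le h'_j$ for all $j$. Ordered lexicographically, they form a semi-orthogonal decomposition.*
4. *If $\mathfrak a$ is finitely generated and $\mathcal V(\mathfrak a)$ is a union of strata, then $\mathrm R\Gamma_{\mathfrak a}$ preserves $\mathrm D^b_{\rm fp}(A)$.*

Now let $n=\dim E$, and let $a=(a_1\le\dots\le a_n)$ have entries in $\mathbf N\cup\{\infty\}$. Let $E^{(i)}\subset\operatorname{Sym}^{p^i}E$ be the span of the $p^i$-th powers. Let $\mathrm{Fl}_a(E)$ be the variety of *flags*
$$U_i\subset E^{(i)}\ \ (i\ge0),\qquad F^*U_i\subset U_{i+1},\qquad \dim U_i=\#\{j:a_j\le i\},$$
where $F^*U_i$ is the span of the $p$-th powers of elements of $U_i$. These are varieties of unseparated flags [HL]. Put $Y_a=\mathrm{Fl}_a(E)$ for $S_E$ and $Y_a=\mathrm{Fl}_a(E^*)$ for $D_E$. In §7 we construct a family $\mathcal B_a$ on $Y_a$.

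**Theorem B.** *Let $A=S_E$ (respectively $D_E$).*

1. *The spectrum of $A$ is $\bigsqcup_aY_a$ as a set. We have $\mathfrak p_x\subset\mathfrak p_y$ if and only if some $\overline{k(y)}$-valued flag in the closure of $x$ in its stratum is termwise contained in (respectively contains) the flag $y$. The closed sets are the intersections of finite unions of sets $\mathcal V(\mathfrak p_x)$.*
2. *There is a semi-orthogonal decomposition $\mathrm D^b_{\rm fp}(A)=\langle\mathcal T_a\rangle$, indexed by all $a$ (respectively all $a$ with finite entries). The piece $\mathcal T_a$ is generated by the objects $\mathrm R\Gamma(Y_a,\mathcal F\otimes\mathcal B_a)\otimes L_\lambda$. We have $\operatorname{Hom}(\mathcal T_a,\mathcal T_b)=0$ unless $b\le a$ (respectively $b\ge a$) termwise.*
3. *With the same index set, $K_0(\mathrm D^b_{\rm fp}(A))\cong\bigoplus_a\Lambda\otimes K_0(Y_a)$, where $\Lambda$ is the ring of symmetric functions. This is a free $\Lambda$-module, and each class is determined by its formal character.*
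4. *The functor $\mathrm R\Gamma_{\mathfrak a}$ preserves $\mathrm D^b_{\rm fp}(A)$ for every finitely generated $\mathrm{GL}(E)$-stable ideal $\mathfrak a$.*

For $n=1$ every $Y_a$ is a point, and we recover Theorems A–D of [G3].

Let $\Sigma_mM(V)$ be the part of $M(k\oplus V)$ of weight $m$ in $k$. A module is *semi-induced* if it has a finite filtration by modules $A\otimes W$ with $W$ of finite length. An ideal $\mathfrak a$ has *Property (Inj)* if injective objects of the category of $\mathfrak a$-power torsion modules are injective $A$-modules. Equivalently, that category is closed under essential extensions.

**Theorem C.**

1. *Let $A$ be of type (II) and let $m\ge1$. The following are equivalent:*
   - *(i) every nonzero ideal contains a power of the ideal $\langle H_m\rangle$;*
   - *(ii) for every finitely generated module $M$, the module $\Sigma_m^tM$ is semi-induced for $t\gg0$.*

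   *These conditions hold for $D^{(r)}$ with $m=p^r$. They also hold whenever $H$ is finite-dimensional with top degree $m$.*
2. *Property (Inj) holds for every ideal in case (I), and for the ideals $I_r\subset D$ with $r<\infty$. It fails for $I_1\otimes D\subset D\otimes D$.*

Part (1) needs no finite presentation hypothesis, so it is stronger than the shift theorem of [G3] even for $D$. It also gives a shift theorem for the algebra of [G3, Remark 1.1], for which $\Sigma_1$ fails.

**Sources of ideas.** Section 3 adapts Martindale's central closure of a prime ring [Ma]. Lemma 4.1 is a variant of the arguments of Draisma [Dr], Snowden [Sn] and Ganapathy [G1], and shift theorems originate with Nagpal [Na]. The pushforwards $\Phi$ follow [SS1], and the use of characters follows [SS2]. The reduction from (II) to (I) is the flat colimit argument of [G3].

## 2. Preliminaries

An element of $M$ means an element of some $M(V)$. Since $k$ is infinite, every subfunctor of a polynomial representation is a subrepresentation. A polynomial functor over an extension field $K$ is the same as one over $k$ with an action of $K$. We write $A_K=K\otimes A$. The submodule of $M$ generated in degrees $<d$ is denoted $M^{<d}$.

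For $f\in A(U)$ and $m\in M(V)$, let $f\boxtimes m\in M(U\oplus V)$ be the product of their images. For linear maps $\varphi,\psi$ with a common target we have $(\varphi,\psi)_*(f\boxtimes m)=\varphi_*f\cdot\psi_*m$. Hence
$$\langle f\boxtimes m\rangle=\langle f\rangle\langle m\rangle .$$
So a proper ideal is prime exactly when its complement is closed under $\boxtimes$.

The *shift* $\mathrm{Sh}_UM(V)=M(U\oplus V)$ is an exact endofunctor of the category of $A$-modules. Degrees in $\mathrm{Sh}_UM$ refer to $V$. Each $f\in A(U)$ gives a natural transformation
$$\iota_f:M\to\mathrm{Sh}_UM,\qquad m\mapsto f\boxtimes m .$$
Its kernel is the largest submodule killed by $\langle f\rangle$.

Suppose the zero ideal of $B$ is prime. An element $m$ of a $B$-module is *torsion* if $b\boxtimes m=0$ for some $b\neq0$. Torsion modules form a localizing subcategory, stable under $-\otimes W$. A finitely generated torsion module has nonzero annihilator. The Serre quotient by the torsion modules is the *generic category* of $B$.

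**Lemma 2.1.** *If $A$ is of type (I) and $R$ is a noetherian $k$-algebra, then finitely generated $R\otimes A$-modules are noetherian.*

*Proof.* Nagel and Römer [NR] prove that finitely generated modules over the FI-algebra $n\mapsto R[x_{ij}:i\le c,\ j\le n]$ are noetherian. The FI-algebra $n\mapsto R\otimes A(k^n)$ is a quotient of such an algebra. If $W$ has finite length, then $n\mapsto R\otimes A(k^n)\otimes W(k^n)$ is finitely generated over it, because weights of $W$ involve boundedly many coordinates. ∎

**Lemma 2.2.** *Let $A$ be of type (II), and let $A_{[s]}$ be the subalgebra generated in degrees $\le s$. Then $A_{[s]}$ is exponential and of type (I), and $A(V)$ is graded free over $A_{[s]}(V)$. Consequently $A$ is coherent.*

*Proof.* Let $H'\subset H$ be the subalgebra generated by $H_{\le s}$. Then $A_{[s]}(k^n)=H'^{\otimes n}$. The diagonal $k\to k^2$ makes $H$ a connected graded Hopf algebra, with $H'$ a Hopf subalgebra. So $H$ is free over $H'$ by [MM, Theorem 4.4].

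Every map of finitely presented $A$-modules is the base change of a map of finitely generated modules over some $A_{[s]}$. Base change is exact, so the kernel is finitely presented by Lemma 2.1. ∎

**Lemma 2.3.** *Let $A$ be of type (I), let $Z$ be projective, and let $\mathcal N$ be a finitely generated quasi-coherent $\mathcal O_Z\otimes A$-module. Then each $\mathrm H^i(Z,\mathcal N)$ is a finitely generated $A$-module.*

*Proof.* The module $\mathcal N$ is generated by a coherent subsheaf of some $\mathcal N(k^d)$. So it is a quotient of $\mathcal O(-m)\otimes A\otimes W$ for some $m$ and some $W$ of finite length. The latter has finitely generated cohomology, and the kernel is finitely generated by Lemma 2.1. Conclude by descending induction on $i$. ∎

## 3. Points and primes

For a family $\mathcal B$, put $\mathcal H=\mathcal B(k)$ and $\mathcal I=\ker(\mathcal O_Z\otimes H\to\mathcal H)$. The map $H^{\otimes n}\to A(k^n)$ is onto, and $\mathcal B(k^n)=\mathcal H^{\otimes n}$. So the kernel of $\mathcal O_Z\otimes A(k^n)\to\mathcal B(k^n)$ is generated by the $n$ copies of $\mathcal I$. In particular, $\mathcal H$ determines $\mathcal B$.

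**Lemma 3.1.** *Let $Z$ be reduced, and let $\mathcal H$ be a graded quotient algebra of $\mathcal O_Z\otimes H$ with $\mathcal H_j$ locally free of rank $h_j$ and $h_0=1$. The set of $z$ at which the fibre of $\mathcal H$ comes from a point of $A$ is closed. Over this set, with its reduced structure, $\mathcal H$ comes from a family.*

*Proof.* There are two conditions. First, $\ker(H^{\otimes n}\to A(k^n))$ must map to zero in $\mathcal H^{\otimes n}$ for all $n$. Second, the kernels of the resulting surjections $\mathcal O\otimes A(k^n)\to\mathcal H^{\otimes n}$ must be preserved by all linear maps $k^n\to k^m$. In each degree, both conditions say that certain maps of vector bundles vanish. ∎

In case (I), Haiman and Sturmfels [HS, Corollary 1.2 and §3] show that graded quotients of $H$ with Hilbert function $h$ are represented by a projective scheme. It is closed in the product of the Grassmannians of rank $h_j$ quotients of $H_j$, for $j$ in a sufficiently large finite set. Lemma 3.1 therefore gives a reduced projective scheme $Y_h$, carrying a family, whose points form the stratum of $h$.

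**Determinants.** For $e_1,\dots,e_r\in H$ put
$$\delta(e_1,\dots,e_r)=\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\boxtimes\dots\boxtimes e_{\sigma(r)}\in A(k^r).$$
In every characteristic, antisymmetrization embeds $\det\mathcal H_j$ as a line subbundle of $\mathcal H_j^{\otimes h_j}$. So if $r=h_j$ and all $e_i\in H_j$, the image of this element in $\mathcal B$ is the Plücker coordinate $e_1\wedge\dots\wedge e_r$.

Fix $h$, and let $g$ be a polynomial in these Plücker coordinates, homogeneous of degree $m_j$ in the $j$-th set. Order the factors of each monomial by $j$ and replace products by $\boxtimes$. This gives an element $\delta_g\in A(k^r)$, where $r=\sum m_jh_j$, with the following property.

> **(∗)** In every family with Hilbert function $h$, the image of $\delta_g$ is the section $g$ of the line subbundle $\mathcal L_g=\bigotimes_j(\det\mathcal H_j)^{\otimes m_j}\subset\mathcal B(k^r)$.

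The *residue field* of a point $(K,C)$ is the subfield of $K$ consisting of the ratios $g/g'$, where $g$ and $g'$ have the same multidegree and $g'$ is nonzero at the point. The point is defined over its residue field.

**Proof of Theorem A(1).** In $C$, the product $\boxtimes$ is a tensor product over a field. Hence $\mathfrak p_x$ is prime.

*Injectivity.* The number $h_j$ is the largest $r$ such that $\delta(e_1,\dots,e_r)\notin\mathfrak p_x$ for some $e_i\in H_j$. By (∗), the ideal $\mathfrak p_x$ then determines which polynomials $g$ vanish at $x$. This determines the residue field together with the Plücker ratios in it, and hence determines $x$.

*Surjectivity.* Let $\mathfrak p$ be prime and put $B=A/\mathfrak p$. Every proper quotient of $B$ is torsion, so $B$ is simple in its generic category. Let $\widehat B$ be its image under the right adjoint of the quotient functor [Ga, Ch. III]. Then $\widehat B$ is torsion-free and contains $B$ with torsion quotient. Moreover, $K=\operatorname{End}_B(\widehat B)$ is the endomorphism ring of $B$ in the generic category, so it is a division ring.

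Given $\alpha,\beta\in K$, choose nonzero $b,b'\in B$ with $\alpha b,\beta b'\in B$. By $B$-linearity,
$$\alpha\beta(b\boxtimes b')=\alpha b\boxtimes\beta b'=\beta\alpha(b\boxtimes b').$$
So $\alpha\beta-\beta\alpha$ is not invertible, and is therefore zero. Thus $K$ is a field.

The submodule $C=KB\subset\widehat B$ is a quotient algebra of $A_K$. It has width one over $C(0)=K$, and $\ker(A\to C)=\mathfrak p$. To show that $C$ is exponential, let $f_1,\dots,f_r\in B(V)$ be linearly independent over $K$. We must show that
$$C^{\oplus r}\to\mathrm{Sh}_VC,\qquad(c_i)\mapsto\sum f_i\boxtimes c_i$$
is injective.

Suppose not. The kernel is torsion-free, so it is a nonzero subobject of the semisimple object $B^{\oplus r}$ of the generic category. There it contains the image of a nonzero map $(\alpha_i):B\to C^{\oplus r}$, with $\alpha_i\in K$. The composite $B\to\mathrm{Sh}_VC$ then has torsion image. It is zero, since $\mathrm{Sh}_VC$ is torsion-free. Evaluating at $1$ gives $\sum\alpha_if_i=0$, a contradiction. ∎

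**Lemma 3.2.** *Let $x=(K,C)$, with $K$ the residue field, and let $B=A/\mathfrak p_x$. Then $C/B$ and all torsion $C$-modules are torsion over $B$. For every $B$-module $M$, the map $M\to C\otimes_BM$ has torsion kernel and cokernel.*

*Proof.* If $\alpha=g/g'\in K$ and $b\in B$, then $\delta_{g'}\boxtimes\alpha b=\delta_g\boxtimes b\in B$ by (∗). So $C/B$ is torsion. Hence for each nonzero $c\in C$, some $b\boxtimes c$ is a nonzero element of $B$. This proves the claim about torsion $C$-modules.

The cokernel of $M\to C\otimes_BM$ is $(C/B)\otimes_BM$, and its kernel is a quotient of $\operatorname{Tor}_1^B(C/B,M)$. Both are subquotients of modules $(C/B)\otimes W$, so both are torsion. ∎

## 4. Lowering the degree of generation

In this section $C$ is exponential and $C(0)=K$ is a field.

**Lemma 4.1.** *Let $L=L_\lambda$ have degree $d$, and let $M=(C\otimes L)/N$ with $N\ne0$. There is a nonzero ideal $\mathfrak c\subset C$ such that, for every $U$, the module $\mathrm{Sh}_UM/(\mathrm{Sh}_UM)^{<d}$ is generated by its degree $d$ part, and this part is $(C/\mathfrak c)(U)\otimes L$. Here $f\otimes\ell$ corresponds to $f\boxtimes(1\otimes\ell)$.*

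*Proof.* Write $L(U\oplus V)=L(V)\oplus L'(V)$, where $L'$ has degrees $<d$. Since $C$ is exponential,
$$\mathrm{Sh}_U(C\otimes L)=(C(U)\otimes_KC\otimes L)\oplus(C(U)\otimes_KC\otimes L').$$
The second summand is the submodule generated in degrees $<d$. The first is generated by its degree $d$ part $C(U)\otimes L$. The projection onto that part is
$$\pi=C(\mathrm{pr}_U)\otimes L(\mathrm{pr}_V):(C\otimes L)(U\oplus V)\to C(U)\otimes L(V).$$

The space $\pi(N(U\oplus V))$ is functorial in $V$. Since $L$ is simple with $\operatorname{End}L=k$, it equals $\mathfrak c(U)\otimes L(V)$ for a subspace $\mathfrak c(U)\subset C(U)$ independent of $V$. This subspace is functorial in $U$ and stable under $C(U)$. So $\mathfrak c$ is an ideal.

Finally, take $0\ne v\in N(U)$ and let $\Delta:U\to U\oplus U$ be the diagonal. Then $\pi(\Delta_*v)=v$, so $\mathfrak c\neq0$. ∎

A module finitely generated in degrees $\le d$ has a finite filtration by quotients of modules $C\otimes L_\lambda$ with $|\lambda|\le d$. We use this in the next two proofs.

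**Corollary 4.2.** *Suppose finitely generated $C$-modules are noetherian. Consider a class of finitely generated modules with the two-out-of-three property for short exact sequences. If it contains the finitely generated torsion modules and all $C\otimes L_\lambda$, then it contains every finitely generated module.*

*Proof.* Induct on the degree of generation. It suffices to treat $M$ as in Lemma 4.1. Choose $0\ne f\in\mathfrak c(U)$. The map $\iota_f$ has torsion kernel, and its image lies in $(\mathrm{Sh}_UM)^{<d}$. So the image lies in a submodule $M'$ that is finitely generated in degrees $<d$. By induction, $M'$ and $M'/\iota_f(M)$ are in the class. Hence so are $\iota_f(M)$ and $M$. ∎

**Proof of Theorem C(1).** The functor $\Sigma_m$ is exact, and
$$\Sigma_m(A\otimes W)=\bigoplus_iH_{m-i}\otimes A\otimes\Sigma_iW.$$
So it preserves finitely generated modules and semi-induced modules.

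Assume (i) and induct on the degree of generation. Again it suffices to treat $M$ as in Lemma 4.1. Choose $t$ with $\langle H_m\rangle^t\subset\mathfrak c$. Then $(A/\mathfrak c)(k^t)$ vanishes in weight $(m,\dots,m)$. The module $\Sigma_m^tM$ is the summand of $\mathrm{Sh}_{k^t}M$ of that weight. By the lemma it is generated in degrees $<d$, and induction gives (ii).

Assume (ii) and let $\mathfrak a\ne0$. For large $t$, the module $\Sigma_m^t(A/\mathfrak a)$ is semi-induced and killed by $\mathfrak a$, so it is zero. In degree $0$ this says $H_m^{\otimes t}\subset\mathfrak a(k^t)$, which gives (i).

Condition (i) for $D^{(r)}$ is proved in [G3, §3.2]. If $H$ is finite-dimensional, it is a local Frobenius algebra, being a finite-dimensional connected Hopf algebra. The socle of $H^{\otimes t}$ is then the line $H_m^{\otimes t}$, and every nonzero ideal of $H^{\otimes t}$ contains it. ∎

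## 5. The derived category

**Proposition 5.1.** *Let $A$ be admissible. The $\mathcal T_h$ lie in $\mathrm D^b_{\rm fp}(A)$ and generate it. The modules $A/\mathfrak p\otimes L_\lambda$, with $\mathfrak p$ a finitely generated prime, also generate it.*

*Proof in case (I).* The inclusion follows from Lemma 2.3. Fix either proposed set of generators. Call a finitely generated module *good* if it lies in the triangulated category they generate.

Suppose some finitely generated $M$ is not good, and choose one whose annihilator $\mathfrak p$ is maximal. If $\mathfrak a\mathfrak b\subset\mathfrak p$ with $\mathfrak a,\mathfrak b\supsetneq\mathfrak p$, then $\mathfrak aM$ and $M/\mathfrak aM$ are good, and so is $M$. Hence $\mathfrak p$ is prime. Write $\mathfrak p=\mathfrak p_x$, where $x=(K,C)$ and $K$ is the residue field, and put $B=A/\mathfrak p$. By maximality, all finitely generated torsion $B$-modules are good.

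We claim that $B\otimes L_\lambda$ is good. This needs proof only when the generators are the $\mathcal T_h$. Let $Z$ be the closure of $x$ in $Y_h$, with its family $\mathcal B$. Since $Z$ is integral and $\mathcal B$ is locally free, we have $\mathfrak p\mathcal B=0$ and
$$B\subset\mathrm H^0(Z,\mathcal B)\subset C.$$
So $\mathrm H^0(Z,\mathcal B)/B$ is torsion by Lemma 3.2.

Let $\xi\in\mathrm H^i(Z,\mathcal B(V)_d)$ with $i>0$. Choose $g$ nonzero at $x$ such that $\mathcal L_g$ is a large power of the very ample Plücker bundle. By (∗), the map $\delta_g\boxtimes-$ on $\mathcal B(V)_d$ factors through $\mathcal L_g\otimes\mathcal B(V)_d$. This sheaf has no higher cohomology, by Serre vanishing. So $\delta_g\boxtimes\xi=0$, and $\xi$ is torsion. Thus the cone of $B\otimes L_\lambda\to\Phi_{\mathcal B}(\mathcal O_Z)\otimes L_\lambda$ has finitely generated torsion cohomology, which proves the claim.

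A *lattice* in a finitely generated $C$-module is a finitely generated $B$-submodule with torsion quotient. Lattices exist by Lemma 3.2. Any two lie in a third, so if one is good then all are.

Consider the class of $C$-modules with good lattices. It has the two-out-of-three property, because a lattice in the middle of a short exact sequence induces lattices at both ends. It contains $C\otimes L_\lambda$ by the claim. It contains the torsion modules, in which $0$ is a lattice. By Corollary 4.2 it contains $C\otimes_BM$. Lemma 3.2 now shows that $M$ is good, a contradiction.

*Proof in case (II).* A finitely presented family is the base change of a quotient of $\mathcal O_Z\otimes A_{[s]}$ for some $s$. Base change is exact and commutes with Čech complexes. So Lemma 2.3 gives $\mathcal T_h\subset\mathrm D^b_{\rm fp}(A)$.

Every finitely presented module comes from some $A'=A_{[s]}$. It therefore suffices to show that base change takes generators to generators.

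If $\mathcal B'$ is a family for $A'$, then $A\otimes_{A'}\mathcal B'$ is exponential, because $A$, $A'$ and $\mathcal B'$ are. By Lemma 2.2 it is a finitely presented family for $A$. This handles the $\mathcal T_h$.

If $\mathfrak p'=\ker(A'\to C')$ for a point $C'$ of $A'$, then flatness gives $\mathfrak p'A=\ker(A\to A\otimes_{A'}C')$. Thus
$$\mathfrak p'A\text{ is a finitely generated prime for every prime }\mathfrak p'\subset A_{[s]}.\tag{5.1}$$
This handles the other set of generators. ∎

**Lemma 5.2.** *Let $\mathcal B$ be a family on a projective scheme $Z$. Suppose $\mathfrak a\not\subset\mathfrak p_z$ for all $z\in Z$. If a power of $\mathfrak a$ kills the module $T$, then $\operatorname{Hom}(T,\Phi_{\mathcal B}(\mathcal F)\otimes W[i])=0$ for all $\mathcal F$, $W$ and $i$.*

*Proof.* Since the $\mathfrak p_z$ are prime, we may assume $\mathfrak aT=0$. Every $z$ has an affine neighbourhood $\operatorname{Spec}R$ for which there are $f\in\mathfrak a(U)$ and an $R$-linear map $\ell:\mathcal B_R(U)\to R$ with $\ell(f)=1$. This property passes to smaller affine open sets. By the Čech complex, it suffices to show $\operatorname{Ext}^i_A(T,N)=0$ for
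$$N=F\otimes_R\mathcal B_R\otimes W,$$
where $F$ is an $R$-module.

We have
$$\mathrm{Sh}_UN(V)=F\otimes_R\mathcal B_R(U)\otimes_R\mathcal B_R(V)\otimes W(U\oplus V).$$
So $\rho=1\otimes\ell\otimes1\otimes W(\mathrm{pr}_V)$ is an $A$-linear retraction of $\iota_f:N\to\mathrm{Sh}_UN$. On the other hand, $\iota_f$ vanishes on $T$. Since $\mathrm{Sh}_U$ is exact, both $\mathrm{Sh}_U$ and $\iota_f$ pass to the derived category. For any $\varphi:T\to N[i]$ we get
$$\varphi=\rho\circ\iota_f\circ\varphi=\rho\circ\mathrm{Sh}_U(\varphi)\circ\iota_f=0.\qquad∎$$

**Proof of Theorem A(2), (3).** By Lemmas 2.1 and 2.2 and Proposition 5.1, only orthogonality remains. Suppose $h_j>h'_j$. Let $\mathfrak a$ be generated by the elements $\delta(e_1,\dots,e_{h_j})$ with $e_i\in H_j$. It vanishes in every family with Hilbert function $h'$, so it kills the cohomology of the generators of $\mathcal T_{h'}$. It is nonzero at every point with Hilbert function $h$. Apply Lemma 5.2. ∎

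## 6. Artin–Rees, local cohomology and inclusions of primes

Let $A$ be of type (I), and let $(K,C)$ be a point with $K$ algebraically closed. Put $\mathfrak J=\ker(A_K\to C)$. The ideal $\mathfrak J(k^n)$ is generated by the $n$ copies of $\mathfrak J(k)$. Hence the Rees algebra
$$\mathcal R=\bigoplus_{m\ge0}\mathfrak J^m$$
is of type (I) over $K$, and Lemmas 2.1 and 2.3 apply to it. We use $\mathcal R$ in place of the Rees algebra of a general ideal, which need not have width one.

**Proposition 6.1.** *Let $A$ be of type (I), let $\mathfrak a$ be an ideal, and let $M$ be finitely generated. Then $\mathfrak a^mM\cap\Gamma_{\mathfrak a}M=0$ for $m\gg0$. Consequently $\mathfrak a$ has Property (Inj).*

*Proof.* Call a module uniform if any two nonzero submodules meet nontrivially. A noetherian module embeds in a finite sum of uniform quotients. So we may assume that $M$ is uniform and $\Gamma_{\mathfrak a}M\ne0$.

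Choose a nonzero submodule $T\subset\Gamma_{\mathfrak a}M$ whose annihilator $\mathfrak p$ is maximal. Then $\mathfrak p$ is a prime containing $\mathfrak a$, and $T$ is torsion-free over $A/\mathfrak p$. Take $K$ and $\mathfrak J$ as above for the corresponding point. By Lemma 3.2, the map $T\to T_K/\mathfrak JT_K$ is injective.

The $\mathcal R$-module $\bigoplus_m(\mathfrak J^mM_K\cap T_K)$ is finitely generated. So $\mathfrak J^mM_K\cap T_K\subset\mathfrak JT_K$ for large $m$. Since $\mathfrak p\subset\mathfrak J$, we get $\mathfrak p^mM\cap T=0$. Uniformity gives $\mathfrak p^mM=0$, and so $\mathfrak a^mM=0$.

For the last assertion, let $M$ be a finitely generated submodule of an essential extension of an $\mathfrak a$-power torsion module. Then $\Gamma_{\mathfrak a}M$ is essential in $M$, so $\mathfrak a^mM=0$ for large $m$. ∎

**Proof of Theorem A(4).** First, $\mathfrak a$-power torsion modules are $\Gamma_{\mathfrak a}$-acyclic. In case (I) this follows from Property (Inj). In case (II), $\mathfrak a$ is extended from some $A_{[s]}$. Restriction to $A_{[s]}$ is exact, commutes with the torsion functor, and preserves injectives by flatness. So we reduce to case (I).

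Let $X=\Phi_{\mathcal B}(\mathcal F)\otimes L_\lambda$ be a generator of $\mathcal T_h$. If $\mathcal V(\mathfrak a)$ contains the stratum of $h$, then $\mathfrak a\mathcal B=0$ because $Z$ is reduced. In that case $\mathrm R\Gamma_{\mathfrak a}X=X$.

Otherwise $\mathcal V(\mathfrak a)$ misses that stratum. For each projective polynomial functor $P$ of finite length, Lemma 5.2 gives
$$\operatorname{Hom}(P,\mathrm R^i\Gamma_{\mathfrak a}X)=\varinjlim_m\operatorname{Hom}_{\mathrm D(A)}(A/\mathfrak a^m\otimes P,X[i])=0.$$
So $\mathrm R\Gamma_{\mathfrak a}X=0$. The objects $X$ generate $\mathrm D^b_{\rm fp}(A)$, and the result follows. ∎

**Proposition 6.2.** *Let $A$ be admissible, and let $\mathcal B$ be a family on an integral projective scheme $Z$ with generic point $x$. Let $y=(K,C)$ be a point with $K$ algebraically closed, and put $J=\ker(H_K\to C(k))$. Then $\mathfrak p_x\subset\mathfrak p_y$ if and only if $\mathcal I_z\subset J$ for some $z\in Z(K)$.*

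*Proof.* The ideal $\mathfrak p_x$ vanishes in $\mathcal B$, hence in every fibre. This proves sufficiency.

Suppose there is no such $z$. The conditions $(\mathcal I_z)_{\le s}\subset J$ are closed, so for some $s$ this condition fails at every $z$. Put $A'=A$ in case (I) and $A'=A_{[s]}$ in case (II). The image of $A'_K$ in $C$ is a point of $A'$. Let $\mathfrak J$ and $\mathcal R$ be its ideal and Rees algebra. Let $\mathcal B'$ be the image of $\mathcal O_{Z_K}\otimes A'$ in $\mathcal B_K$.

Choose $e_1,\dots,e_r\in H_{\le s}$ mapping to a basis of $C(k)_{\le s}$, and put $\delta=\delta(e_1,\dots,e_r)$. Then $\delta$ is nonzero in $C$. By the choice of $s$, all fibres of the coherent sheaf $(\mathcal B'/\mathfrak J\mathcal B')(k)_{\le s}$ have dimension $<r$. Its $r$-th exterior power is therefore zero, so $\delta$ maps into $\mathfrak J\mathcal B'$. Hence $\delta^{\boxtimes m}$ maps into $\mathfrak J^m\mathcal B'$.

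Put $B'=(A'/(\mathfrak p_x\cap A'))_K\subset\mathrm H^0(Z_K,\mathcal B')$. By Lemma 2.3, the $\mathcal R$-module $\bigoplus_m\mathrm H^0(\mathfrak J^m\mathcal B')$ is finitely generated. So is its submodule $\bigoplus_m\big(B'\cap\mathrm H^0(\mathfrak J^m\mathcal B')\big)$. It follows that $\delta^{\boxtimes m}\in\mathfrak JB'$ for large $m$.

If $\mathfrak p_x\subset\mathfrak p_y$, then $A'_K\to C$ factors through $B'/\mathfrak JB'$. This forces $\delta^{\boxtimes m}=0$ in $C$, a contradiction. ∎

## 7. Symmetric and divided power algebras

The variety $\mathrm{Fl}_a(E)$ is a finite tower of Grassmann bundles, with tautological bundles $\mathcal G_i=\mathcal U_i/F^*\mathcal U_{i-1}$, where $\mathcal U_{-1}=0$. So it is smooth, projective and irreducible. Over an algebraically closed field, every flag has an *adapted basis* $e_1,\dots,e_n$, for which $U_i$ is spanned by the $e_j^{p^i}$ with $a_j\le i$. In particular, $\mathrm{GL}(E)$ acts transitively.

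The next lemma is standard, and we include a proof.

**Lemma 7.1.** *Let $K$ be algebraically closed, and let $P=\operatorname{Sym}(E_K)$ with $E_K$ primitive. Every graded Hopf ideal or graded Hopf subalgebra $X$ of $P$ is generated, as an ideal or algebra respectively, by the flag $U_i=X\cap E_K^{(i)}$.*

*Proof.* Choose an adapted basis. Put $P'=K[e_j^{p^{a_j}}:a_j<\infty]$ and $Q=P/P'_+P$. The primitives of $Q$ are spanned by the $e_j^{p^i}$ with $i<a_j$.

Suppose $c\in X$ is homogeneous of least degree outside $P'_+P$ (in the ideal case) or outside $P'$ (in the subalgebra case). By minimality, its image in $Q$ is primitive. So $c-u\in P'_+P$, where $u$ is zero or lies in some $E_K^{(i)}$ of the same degree as $c$.

In the ideal case, $u\in X$. Hence $u\in P'_+$ and $c\in P'_+P$, a contradiction.

In the subalgebra case, $\Delta c-c\otimes1-1\otimes c\in P'_+\otimes P'_+$. So $\Delta(c-u)$ has image $(c-u)\otimes1$ in $P\otimes Q$. Thus the Hasse derivatives $\partial_j^{(l)}$ with $0<l<p^{a_j}$ kill $c-u$. By Lucas's theorem, $c-u\in P'$. Then $u\in X$, so $u\in P'$ and $c\in P'$, a contradiction. ∎

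For a point over an algebraically closed field $K$, the map $H_K\to C(k)$ is a surjection of graded Hopf algebras. For $S_E$, apply Lemma 7.1 to its kernel. For $D_E$, apply it to the graded dual $C(k)^*\subset\operatorname{Sym}(E_K^*)$. In an adapted basis we obtain, respectively,
$$C=K\otimes\bigotimes_{j=1}^nS/\mathfrak m^{[p^{a_j}]},\qquad C=K\otimes\bigotimes_{j=1}^nD^{(a_j)}.$$
Here $\mathfrak m^{[q]}$ is generated by the $q$-th powers of the variables, and $\mathfrak m^{[\infty]}=0$. Conversely, these formulas attach a point to each flag, and distinct flags give distinct quotients. The Hilbert series are
$$\prod_j\frac{1-t^{p^{a_j}}}{1-t}\qquad\text{and}\qquad\prod_j\frac1{1-t^{p^{a_j}}},$$
where $t^\infty=0$. Each determines $a$.

The universal flag on $Y_a$ generates an ideal (respectively a subalgebra) of constant fibre rank in each degree. By Lemma 3.1 it defines a family $\mathcal B_a$.

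Every family with this Hilbert function over a reduced base $Z$, including over a field, is the pullback of $\mathcal B_a$ along a unique map $\gamma:Z\to Y_a$. Indeed, take $\mathcal U_i$ to be the kernel of
$$\mathcal O_Z\otimes E^{(i)}\to\mathcal H_{p^i},\qquad\text{respectively}\qquad\mathcal O_Z\otimes(E^*)^{(i)}\to\mathcal I_{p^i}^*.$$
These maps have constant rank, so their kernels are subbundles. All required inclusions and equalities of subbundles can be checked at geometric points, since $Z$ is reduced.

**Proof of Theorem B(1), (2), (4).** We have shown that the strata are the $Y_a$. Proposition 6.2 gives the inclusions between primes.

In a noetherian GL-algebra, every closed set is a finite union of sets $\mathcal V(\mathfrak p)$. By (5.1), the same holds for $\mathcal V(\mathfrak a)$ when $\mathfrak a\subset D_E$ is finitely generated. Every closed set is an intersection of such sets. This proves (1).

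For $S_E$, every $\mathcal B_a$ is finitely presented. For $D_E$, the ideal of a geometric fibre is minimally generated by the divided powers $e_j^{[p^i]}$ with $i<a_j$, in a suitable basis of $E_K$. So a family of type $a$ over a nonempty base is finitely presented exactly when all $a_j$ are finite.

The projection formula gives
$$\Phi_{\gamma^*\mathcal B_a}(\mathcal F)=\mathrm R\Gamma(Y_a,\mathrm R\gamma_*\mathcal F\otimes\mathcal B_a).$$
Hence the nonzero categories $\mathcal T_h$ are the $\mathcal T_a$. For the vanishing of Hom, apply Lemma 5.2 and part (1), taking $\mathfrak a$ to be the prime of the generic point of $Y_a$. This proves (2).

A $\mathrm{GL}(E)$-stable closed subset of $Y_a$ is empty or everything. So (4) follows from Theorem A(4). ∎

**Proof of Theorem B(3).** Let $P_m$ denote the power sum symmetric functions. Consider the maps
$$\bigoplus_a\Lambda\otimes K_0(Y_a)\longrightarrow K_0(\mathrm D^b_{\rm fp}(A))\longrightarrow\mathbf Q[[P_1,P_2,\dots]].$$
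The first sends $[W]\otimes[\mathcal F]$ to $[\Phi_{\mathcal B_a}(\mathcal F)\otimes W]$, and is onto by (2). The second is the formal character. It suffices to show that the composite is injective.

Let $Y$ be a finite disjoint union of distinct $Y_a$, and put $\mathsf K=K_0(Y)\otimes\mathbf Q$. We use the following standard facts about towers of Grassmann bundles [Fu, Chs. 14, 15]. Each $K_0(Y_a)$ is free of finite rank. The Chern character identifies $K_0(Y_a)\otimes\mathbf Q$ with the rational Chow ring, which is generated by the components $\mathrm{ch}_e(\mathcal G_i)$. The pairing $(u,v)\mapsto\chi(Y,uv)$ on $\mathsf K$ is nondegenerate.

The rank functions $\mathrm{ch}_0(\mathcal G_i)$ separate the components of $Y$. So the classes $\mathrm{ch}_e(\mathcal G_i)$ with $e\ge0$ generate the algebra $\mathsf K$.

Define $c_m\in\mathsf K$ by $\sum_j[\mathcal H_j]t^j=\exp\big(\sum_mc_mt^m/m\big)$, and write $\psi^l$ for the Adams operations.

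For $S_E$, the algebra $\mathcal H$ is obtained by dividing successively by $\mathcal G_0,\mathcal G_1,\dots$, each of which is fibrewise a regular sequence. Koszul complexes show that the series equals $(1-t)^{-n}\prod_i\lambda_{-t^{p^i}}(\mathcal G_i)$.

For $D_E$, the augmentation filtration of $\mathcal H^*$ has associated graded algebra $\operatorname{Sym}(\bigoplus_i\mathcal G_i)$, with $\mathcal G_i$ in degree $p^i$. So the series equals $\prod_i\lambda_{-t^{p^i}}(\mathcal G_i^*)^{-1}$.

Taking logarithms gives, respectively,
$$c_m=n-\sum_{p^i\mid m}p^i\,\psi^{m/p^i}(\mathcal G_i),\qquad c_m=\sum_{p^i\mid m}p^i\,\psi^{m/p^i}(\mathcal G_i^*).$$

We claim that for every $N$, the $c_m$ with $m>N$ generate $\mathsf K$. Suppose the subalgebra they generate contains all $\mathrm{ch}_e(\mathcal G_j)$ with $j<i$. Taking $m=p^il$, with $l>N$ prime to $p$, shows that it contains $\sum_e(\pm l)^e\,\mathrm{ch}_e(\mathcal G_i)$. The sign is $+$ for $S_E$ and $-$ for $D_E$. By the Vandermonde determinant it contains each $\mathrm{ch}_e(\mathcal G_i)$. The claim follows by induction on $i$.

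Since $\mathcal B_a(k^r)=\mathcal H^{\otimes r}$, the composite map sends $\xi$ to $\chi(Y,\xi\Omega)$, where
$$\Omega=\exp\Big(\sum_mc_mP_m/m\Big).$$
Suppose $\xi\in\mathsf K[P_1,\dots,P_N]$ maps to zero. Apply products of the operators $m\,\partial/\partial P_m$ with $m>N$. By the claim, $\chi(Y,u\xi\Omega)=0$ for all $u\in\mathsf K$. Nondegeneracy gives $\xi\Omega=0$. Since $\Omega$ is invertible, $\xi=0$. ∎

## 8. Property (Inj) for divided powers

We finish the proof of Theorem C(2). Case (I) is Proposition 6.1. Fix $J=I_r\subset D$ with $r<\infty$, and let $x^{[j]}$ be the standard basis of $D(k)$. The ideal $I_i$ is generated by the $x^{[p^j]}$ with $j<i$. Since $J$ is finitely generated, $J$-power torsion modules are closed under extensions.

**Step 1.** *A finitely generated torsion-free $D^{(i)}$-module $M$, with $i<\infty$, is finitely presented over $D$.*

For $f=(x^{[p^i]})^{\boxtimes t}$, the map $\iota_f$ embeds $M$ in $\Sigma_{p^i}^tM$. For large $t$, the target is semi-induced over $D^{(i)}$ by Theorem C(1), so it is finitely presented over $D$. Now use coherence.

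**Step 2.** *If $M$ is finitely generated, then every submodule $N\subset M$ has a finitely generated submodule with $J$-power torsion quotient.*

This property of $M$ is stable under extensions. We prove it for modules killed by a power of $I_i$, by descending induction on $i\le r$. The case $i=r$ is trivial, and the case $i=0$ is the assertion.

For $i<r$, we may assume $I_iM=0$. Let $\overline N/N$ be the torsion submodule of the $D^{(i)}$-module $M/N$. By Step 1, $M/\overline N$ is finitely presented, so $\overline N$ is finitely generated. By condition (i) of Theorem C(1), $I_{i+1}^m\overline N\subset N$ for some $m$. The module $I_{i+1}^m\overline N$ is finitely generated. Apply the induction hypothesis to $N/I_{i+1}^m\overline N\subset\overline N/I_{i+1}^m\overline N$.

**Step 3.** *If $M$ is finitely generated, then $J^mM\cap\Gamma_JM=0$ for $m\gg0$.*

By Step 2, $M$ is the quotient of a finitely presented module by a $J$-power torsion submodule. So we may assume $M$ is finitely presented. Write $M=D\otimes_{A'}M'$ and $J=J'D$, where $A'=D_{[s]}$ and $J'$ is generated by the elements $f=x^{[p^j]}$ with $j<r$.

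By Proposition 6.1, the module $N=J'^mM'$ has no $J'$-power torsion for large $m$. Equivalently, the maps $\iota_f$ are jointly injective on $N$. Base change is exact, and the natural map
$$D\otimes_{A'}\mathrm{Sh}_kN\to\mathrm{Sh}_k(D\otimes_{A'}N)=D(k)\otimes_{A'(k)}(D\otimes_{A'}\mathrm{Sh}_kN)$$
is injective by Lemma 2.2. So the $\iota_f$ are jointly injective on $D\otimes_{A'}N=J^mM$. This proves Step 3.

Property (Inj) for $J$ now follows as in Proposition 6.1.

**The counterexample.** In $A=D\otimes D$, put $J=I_1\otimes D$ and $\mathfrak q_i=D\otimes I_i$ for $i\le\infty$. Each $\mathfrak q_i$ is prime, since $A/\mathfrak q_i$ is exponential. Put $y_i=1\otimes x^{[p^i]}$ and
$$\mathfrak a=\sum_{i\ge0}J^i\langle y_i\rangle\subset\mathfrak q_\infty .$$
The module $\mathfrak q_\infty/\mathfrak a$ is $J$-power torsion. The module $A/\mathfrak a$ is not, because it maps onto $A/\mathfrak q_\infty=D$.

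Let $f\notin\mathfrak q_\infty$ be homogeneous, and take $i>\deg f$. Then $f\boxtimes y_i$ lies in $\mathfrak q_\infty\setminus\mathfrak q_i$. In degrees $<p^i+i$ we have $\mathfrak a\subset\mathfrak q_i$, so $f\boxtimes y_i\notin\mathfrak a$. Thus $\mathfrak q_\infty/\mathfrak a$ is essential in $A/\mathfrak a$, and Property (Inj) fails for $J$. ∎
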